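\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\MR}{\textsc{MinReconciliation}}
\newcommand{\lca}{\operatorname{lca}}

\title[Time-consistent tree reconciliation]{Stop making cycles: on the parameterized complexity of time-consistent tree reconciliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a cheapest time-consistent reconciliation of a gene tree with an undated species tree, under duplications, transfers and losses, can be computed in time $2^{O(k)}N^2$, where $k$ is the optimal cost and $N$ is the size of the trees. This problem, also called cophylogeny reconstruction, has been known to be NP-hard since 2011. To our knowledge its fixed parameter tractability was open. We prove further that it remains fixed parameter tractable when the parameter is the cost of a cheapest reconciliation that \emph{ignores} time, which can be arbitrarily smaller than $k$. On the negative side, the exponent $O(k)$ is optimal under the Exponential Time Hypothesis, and the problem is W[1]-hard when parameterized by the number of transfers alone. As a by-product, when losses are free its approximability is tied to that of Directed Feedback Vertex Set.
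\end{abstract}

\maketitle

\section{Introduction}
\noindent
The evolutionary tree of a gene need not agree with the tree of the species that carry it, because genes are duplicated, lost and transferred between species. A \emph{reconciliation} explains the disagreement by drawing the gene tree inside the species tree and listing the events that this requires. The same model describes parasites and their hosts, where it is known as \emph{cophylogeny reconstruction} \cite{Cha,LC}. Each kind of event has a cost, and one asks for a cheapest explanation.

A gene can only be transferred between species that exist at the same moment, and the dates of speciations are often unknown. A reconciliation is \emph{time-consistent} if some dating of the species tree makes all of its transfers possible. A cheapest reconciliation can be found in polynomial time if the dating is given \cite{LC,Doyon}, and also if time is ignored \cite{THL,BAK}. If the dating has to be found as well, the problem is NP-hard \cite{Ovadia,THL}. We call this version \MR.

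It has been attacked by searching heuristically among datings \cite{Jane}, by repairing inconsistent solutions \cite{Ma} and by integer programming \cite{ISK}. There are also fixed parameter tractable (FPT) algorithms for several of its relatives. Hallett and Lagergren \cite{HL} treat a model without duplications in which the number of coexisting gene copies is bounded. Tofigh, Hallett and Lagergren \cite{THL} enumerate the optimal reconciliations when time is ignored, and Chen, Deng and Wang \cite{CDW} add loss costs. Hasi\'c and Tannier \cite{HT} handle replacing transfers in a dated tree. None of these solves \MR, since every optimum that ignores time may be inconsistent, and the consistent optimum may be far more expensive \cite{ISK,AMS}. We know of no FPT algorithm for the problem itself.

The obstacle is a familiar one. Every speciation in the gene tree must be simultaneous with a vertex of the species tree. Together with the two ancestor relations, these requirements can form long directed cycles, each of which can be broken in many places. Kelk, van Iersel, Leki\'c, Linz, Scornavacca and Stougie \cite{CK} met the same obstacle in the hybridization number of two trees. They first compute a small agreement forest without regard to cycles. By superimposing its cuts on those of an optimal solution, they show that little is lost by starting from it. What remains is a feedback vertex set problem on chains. Conversely, they use long chains to encode arbitrary digraphs.

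In this article we carry their idea over to reconciliation and use it to obtain exact algorithms. Superimposing cuts shows that a consistent optimum agrees with an undated optimum at all but $2k$ vertices. We show that these vertices can be assumed to be connected to the events of the undated optimum, and this gives an algorithm with running time $2^{O(k)}N^2$ (Theorem~\ref{thm:exp}). We then remove the dependence on $k$: the problem is FPT in the undated optimum (Theorem~\ref{thm:undated}). Here we have to go beyond \cite{CK}, where a chain is either kept whole or broken up completely. In a reconciliation a chain can be broken up in part, and the resulting losses can be quadratic in the length of that part. Both theorems hold for all fixed event costs. They are classification results, and we make no claim that the algorithms are practical.

Two lower bounds show where tractability ends. There is no $2^{o(k)}N^{O(1)}$ algorithm under the Exponential Time Hypothesis (ETH), even with unit costs (Corollary~\ref{cor:eth}). Bounding only the number of transfers leaves the problem W[1]-hard, already when losses are free (Theorem~\ref{thm:w1}). For free losses we also obtain an $O(\log k\log\log k)$-approximation, and a counterpart of the equivalence in \cite{CK} with Directed Feedback Vertex Set (DFVS). We do not know whether the dependence on the undated optimum can be made single-exponential.

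Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:diff} compares dated with undated solutions. The two algorithms are in Sections~\ref{sec:exp} and~\ref{sec:undated}. Section~\ref{sec:fas} treats feedback sets, and Section~\ref{sec:w1} contains the W[1]-hardness proof.

\section{Preliminaries}\label{sec:prelim}

{\bf Trees.}
All trees are rooted and binary, with edges directed away from the root. Every vertex is an ancestor of itself, and $x$ is \emph{below} $y$ if $y$ is an ancestor of $x$. We write $p(x)$ for the parent of $x$ and $\lca$ for the lowest common ancestor. An instance consists of a \emph{species tree} $S$, a \emph{gene tree} $G$ and an arbitrary map $\sigma$ from the leaves of $G$ to the leaves of $S$. Both trees have at least two leaves. Let $I$ be the set of internal vertices of $G$, and let $N$ be the total number of vertices.

A \emph{timing} of a tree is a real function on its vertices that is $0$ on the leaves and strictly increases along edges. The missing parent of the root has time $-\infty$.

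{\bf Histories.}
A time-consistent reconciliation, or \emph{history}, consists of a timing $\tau$ of $S$, a timing $t$ of $G$ and a map $\gamma:V(G)\to V(S)$ that extends $\sigma$ and satisfies
\[\tau(p(\gamma(u)))<t(u)\le\tau(\gamma(u))\qquad\text{for all }u\in V(G).\]
Thus $u$ sits at $\gamma(u)$ or on the edge entering it. Each $u\in I$ must have one of three \emph{types}:
\begin{itemize}
\item \emph{speciation}: $t(u)=\tau(\gamma(u))$, and the children of $u$ are mapped below different children of $\gamma(u)$;
\item \emph{duplication}: $t(u)$ is not a value of $\tau$, and both children are mapped below $\gamma(u)$;
\item \emph{transfer}: $t(u)$ is not a value of $\tau$, and exactly one child is mapped below $\gamma(u)$.
\end{itemize}
An edge $(u,v)$ of $G$ has one \emph{loss} for each proper ancestor $x$ of $\gamma(v)$ with $\tau(x)>t(u)$. Duplications, transfers and losses have fixed integer costs $c_D\ge1$, $c_T\ge1$ and $c_L\ge0$. Speciations are free.

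\smallskip
\noindent{\bf Problem:} \MR\\
{\bf Instance:} A species tree $S$, a gene tree $G$ and a leaf map $\sigma$.\\
{\bf Solution:} A history.\\
{\bf Objective:} Minimize the total cost of its duplications, transfers and losses.
\smallskip

This is the four-event model of \cite{LC,Ovadia}, in which transfers occur only at vertices of $G$. We require actual times, as in \cite{Noj}, where the pairwise acyclicity condition of \cite{THL} is shown to be necessary but not sufficient for their existence.

{\bf Schedules.}
It is convenient to eliminate $\gamma$. A \emph{guide} selects a \emph{preferred} child of every $u\in I$. Let $r(u)$ be the leaf reached from $u$ by following preferred children. If $u$ has children $v$ and $w$, then $r(v)$ and $r(w)$ are the \emph{witnesses} of $u$, and we put
\[\alpha(u)=\lca\bigl(\sigma(r(v)),\sigma(r(w))\bigr).\]
The edges $(u,v)$ with $r(v)=a$ form a path ending in the leaf $a$. We call it the \emph{lineage} of $a$ and denote its first vertex by $s(a)$. The root starts two lineages. Every other vertex of $I$ starts one lineage and is interior to one.

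A \emph{schedule} consists of timings $\tau,t$ and a guide. In a schedule, $u$ is a duplication, a speciation or a transfer according as $t(u)$ is smaller than, equal to or larger than $\tau(\alpha(u))$. Let $\nu(a)$ be the number of proper ancestors $x$ of $\sigma(a)$ with $\tau(x)>t(s(a))$. The cost of the schedule is
\begin{equation}\label{eq:cost}
\sum_{u\in I}\kappa(u)+c_L\sum_a\nu(a).
\end{equation}
Here $\kappa(u)$ is $c_D$ for a duplication, $c_T$ for a transfer, $-c_L$ for a speciation other than the root, and $0$ for a speciation at the root of $G$. The next lemma is close to the characterization of time-consistency in \cite{Noj}.

\begin{lemma}\label{lem:schedule}
Every schedule can be turned, in polynomial time, into a history with the same types and cost. Conversely, a history together with any guide that prefers at each $u$ a child mapped below $\gamma(u)$ gives a schedule with the same types and cost. In both cases $\gamma(u)=\alpha(u)$ for every speciation $u$, and the number of losses on the lineage of $a$ is $\nu(a)$ minus the number of speciations interior to it.
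\end{lemma}
\begin{proof}
Take a schedule. If $t(u)$ is a value of $\tau$ and $u\in I$ is not a speciation, increase $t(u)$ slightly. This changes no type and no $\nu(a)$. Let $\gamma(u)$ be the unique ancestor $x$ of $\sigma(r(u))$ with $\tau(p(x))<t(u)\le\tau(x)$.

A child $v$ of $u$ is later than $u$, so it is mapped below $\gamma(u)$ precisely when $\gamma(u)$ is an ancestor of $\sigma(r(v))$. For the preferred child this always holds. For the other child it holds precisely when $\gamma(u)$ is an ancestor of $\alpha(u)$, that is, when $t(u)\le\tau(\alpha(u))$. In the case of equality $\gamma(u)=\alpha(u)$, and the children of $u$ are mapped below different children of $\alpha(u)$. We have obtained a history with the prescribed types.

The losses on an edge $(u,v)$ of the lineage of $a$ are the proper ancestors $x$ of $\sigma(a)$ with $t(u)<\tau(x)<t(v)$. Any other $x$ counted by $\nu(a)$ is simultaneous with an interior vertex of the lineage, which is then a speciation at $x$. Every interior speciation arises in this way. This proves the last assertion, and summing over all lineages gives \eqref{eq:cost}.

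Now take a history and a guide as in the statement. By induction $\gamma(u)$ is an ancestor of $\sigma(r(u))$, so $\gamma(u)=\alpha(u)$ for every speciation. The construction above therefore changes no time and returns the given history.
\end{proof}

We will specify timings by strict and weak inequalities between the times of internal vertices. These always include the strict inequalities given by the edges of $G$ and $S$. Draw an arc for every inequality, from its smaller to its larger side. The system is satisfiable if and only if no directed cycle contains a strict arc, and a solution is then found by sorting the strong components topologically. Once a guide is fixed, prescribing the type of $u$ amounts to one strict inequality or one equality. If $\alpha(u)$ is a leaf, then $u$ is necessarily a duplication and no inequality is needed.

{\bf Undated Scenarios.}
A \emph{scenario} is a map $\mu:V(G)\to V(S)$ extending $\sigma$, together with a partition $I=K\cup Z$, such that
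\begin{itemize}
\item the children of each $u\in K$ are mapped below different children of $\mu(u)$, and if $c_L>0$ they are mapped to those children themselves;
\item at least one child of each $u\in Z$ is mapped below $\mu(u)$.
\end{itemize}
Let $z$ be the minimum of $|Z|$ over all scenarios. Every history gives a scenario: put in $Z$ its duplications, its transfers and, if $c_L>0$, the vertices with a loss on an outgoing edge. The same applies to the undated reconciliations of \cite{THL} (for $c_L=0$) and \cite{BAK}. Hence $z$ is at most the optimal cost, whether or not time is respected.

A scenario with $|Z|=z$ can be found in time $O(N^2)$ by the usual dynamic program. Let $d(u,x)$ be the optimum for the subtree at $u$ subject to $\mu(u)=x$, and let $d'(u,x)$ be the minimum of $d(u,y)$ over all $y$ below $x$. For a leaf $a$, the value $d(a,x)$ is $0$ if $x=\sigma(a)$ and $\infty$ otherwise. For $u\in I$ it is the minimum, over both orderings $v,w$ of the children of $u$, of
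\[1+d'(v,x)+d'(w,\mathrm{root}(S))\qquad\text{and}\qquad d'(v,x_1)+d'(w,x_2).\]
The second term is present when $x$ has children $x_1,x_2$, and it uses $d$ in place of $d'$ when $c_L>0$. From now on $(\mu,K,Z)$ is such an optimal scenario.

\section{A bound on the difference between dated and undated solutions}\label{sec:diff}

Given a history, call $u\in I$ \emph{matched} if it lies in $K$, it is a speciation with $\gamma(u)=\mu(u)$, and for each child $v$ the vertices $\gamma(v)$ and $\mu(v)$ are below the same child of $\mu(u)$. The following lemma uses the superposition of cuts from \cite[Section~4]{CK}.

\begin{lemma}\label{lem:stable}
If a history has $e$ duplications and transfers in total, then at most $e$ vertices of $K$ are unmatched.
\end{lemma}
\begin{proof}
For each $u\in Z$, mark one outgoing edge so that the other leads to a child that $\mu$ maps below $\mu(u)$. Do the same with $\gamma$ for each duplication and transfer. Delete the marked edges, of which there are at most $z+e$. Along every remaining edge, both $\mu$ and $\gamma$ move weakly downwards.

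Call a vertex \emph{branching} if it can still reach a leaf of $G$ through each of its two children. A component containing $j\ge1$ leaves of $G$ has exactly $j-1$ branching vertices. There are $|I|+1$ leaves and at most $z+e+1$ components, so at least $|I|-z-e=|K|-e$ vertices are branching.

A branching vertex $u$ has lost no outgoing edge, so it lies in $K$ and is a speciation. Let $a$ and $b$ be leaves reached through its children $v$ and $w$. Then $\sigma(a)$ is below both $\mu(v)$ and $\gamma(v)$, and $\sigma(b)$ is below both $\mu(w)$ and $\gamma(w)$. It follows that $\mu(u)=\lca(\sigma(a),\sigma(b))=\gamma(u)$ and that $u$ is matched.
\end{proof}

The next lemma says where the unmatched vertices are.

\begin{lemma}\label{lem:local}
There is an optimal history whose set $W$ of unmatched vertices has the property that every connected component of $G[W]$ contains a vertex of $Z$.
\end{lemma}
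\begin{proof}
Choose an optimal history with as few unmatched vertices as possible, and suppose that a component $C$ of $G[W]$ is contained in $K$. Every neighbour of $C$ outside $C$ is a leaf or is matched. For all $u\in C$, reset $\gamma(u)=\mu(u)$ and $t(u)=\tau(\mu(u))$.

Every edge with an end in $C$ now has its tail in $K$, and both of its ends satisfy $\gamma=\mu$ and $t=\tau\circ\mu$. Hence $t$ increases along it, and if $c_L>0$ it has no loss. The vertices of $C$ become matched speciations. The parent of the top vertex of $C$, if there is one, remains a matched speciation, because its child in $C$ stays on the same side. No other type or loss changes. We obtain an optimal history with fewer unmatched vertices, a contradiction.
\end{proof}

\section{A single-exponential algorithm for \MR}\label{sec:exp}

\begin{theorem}\label{thm:exp}
\MR\ can be solved in time $2^{O(k)}N^2$, where $k$ is the optimal cost.
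\end{theorem}
\begin{proof}
We try $k=0,1,2,\ldots$ in turn, so it suffices to find an optimal history under the assumption that its cost is at most $k$. Let $H$ and $W$ be as in Lemma~\ref{lem:local}. We have $Z\subseteq W$, and $|W|\le z+k\le2k$ by Lemma~\ref{lem:stable}. The algorithm enumerates the following data.
\begin{enumerate}
\item \emph{The set $W$.} Run a graph search that starts from $Z$ and reads, at every vertex it visits, three bits telling it which neighbours belong to $W$. By Lemma~\ref{lem:local}, some string of $6k$ bits produces $W$.
\item \emph{The types and the guide.} For each vertex of $W$ choose a type and a preferred child, in at most $6^{2k}$ ways. Every other vertex of $I$ is declared a speciation that prefers its first child. Discard choices with more than $k$ duplications and transfers.
\item \emph{The losses, if $c_L>0$.} At most $k+1$ lineages start at a duplication or a transfer. For each such lineage, ending in $a$ say, choose an integer $j_a\ge0$, subject to $\sum_aj_a\le k$. There are at most $2^{2k+1}$ choices.
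\end{enumerate}
For each outcome we compute $\alpha$ and write down the inequalities that prescribe the types. For each lineage in step~(3), let $n_a$ be $j_a$ plus the number of speciations interior to the lineage. If $\sigma(a)$ has more than $n_a$ proper ancestors, let $x$ be the $(n_a+1)$-st of them, counting upwards, and add the inequality $\tau(x)\le t(s(a))$. If the system is satisfiable, we solve it and evaluate the resulting schedule. The cheapest schedule found is turned into a history. There are $2^{O(k)}$ outcomes, each handled in time $O(N^2)$.

At a speciation of $H$ both children are mapped below its image, so either may be preferred. Hence one outcome has the types of $H$, a guide as in Lemma~\ref{lem:schedule}, and numbers $j_a$ equal to the numbers of losses on the lineages of $H$. The timings of $H$ satisfy its system, and $n_a$ is the value of $\nu(a)$ in $H$.

Consider any solution of this system. It has the same types as $H$, which suffices if $c_L=0$. Otherwise it has $\nu(a)\le n_a$ for the lineages in step~(3). For a lineage starting at a speciation, $\nu(a)$ is the number of vertices strictly between $\alpha(s(a))$ and $\sigma(a)$, whatever the timings. By \eqref{eq:cost}, the solution costs no more than $H$.
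\end{proof}

\section{An algorithm parameterized by the undated optimum}\label{sec:undated}

The optimal cost is not bounded by any function of $z$, as Section~\ref{sec:fas} will show. Nevertheless the following holds.

\begin{theorem}\label{thm:undated}
\MR\ can be solved in time $F(z)N^{O(1)}$ for a computable function $F$. In particular, it is fixed parameter tractable in the cost of an optimal undated reconciliation.
\end{theorem}

We use the theorem of Arnborg, Lagergren and Seese \cite{ALS}. Suppose we are given a graph of treewidth at most $w$ with labelled vertices and arcs, a monadic second order (MSO) formula $\varphi(X_1,\ldots,X_m)$ and integer vertex weights $\omega_1,\ldots,\omega_m$. Then vertex sets that satisfy $\varphi$ and minimize $\sum_i\sum_{v\in X_i}\omega_i(v)$ can be found in time polynomial in the input, multiplied by a computable function of $w$ and $|\varphi|$. This method was applied to hybridization number in \cite{MSO}. The main difficulty here is that losses are \emph{pairs}, each consisting of a lineage and a species vertex, whereas the objective must be a sum over single vertices.

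Throughout this section, enlarge $Z$ by the root of $G$ and by the lowest common ancestors of all pairs in $Z$. We still have a scenario, $Z$ is closed under $\lca$, and $|Z|\le2z+1$. The components of $G-Z$ are called \emph{pieces}, and there are at most $2|Z|$ of them. By the closure property, at most one edge leads from a given piece into $Z$. If there is such an edge, its head $f$ is the \emph{foot} of the piece, and the path $g_1,\ldots,g_h$ from the top of the piece to the parent of $f$ is its \emph{spine}.

Fix a guide. A lineage is \emph{ordinary} if none of its edges has its tail in $Z$, and it then lies inside one piece. Every internal vertex of a piece starts an ordinary lineage, with at most one exception: the lineage that enters the foot may start on the spine. In that case we call its first vertex \emph{exceptional}.

\begin{lemma}\label{lem:late}
Let $c_L>0$ and $B=1+\lceil2(c_T+c_L)/c_L\rceil$. There is an optimal schedule in which every piece satisfies the following.
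\begin{enumerate}
\item[(i)] Every vertex $u$ of the piece that is not on a spine has $t(u)\ge\tau(\mu(u))$.
\item[(ii)] For every non-exceptional spine vertex $g$, fewer than $B$ ancestors $x$ of $\mu(g)$ satisfy $t(g)<\tau(x)<t(f)$, where $f$ is the foot.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from an optimal schedule. We keep $\tau$, the guide and the times on $Z$, and we increase other times one piece at a time. Increasing $t(u)$ increases no $\nu(a)$. It increases $\kappa(u)$ only if $u$ turns into a transfer, and then by at most $c_T+c_L$.

If both witnesses of $u$ lie in the piece, then $\alpha(u)=\mu(u)$. This applies to all internal vertices off the spine. For these we replace $t(u)$ by $\max\{t(u),\tau(\mu(u))\}$. Both functions increase along the edges below such a vertex, so $t$ remains a timing. No new transfer arises, and (i) holds.

Now consider the spine, and put $\alpha^*=\lca(\sigma(r(f)),\mu(g_h))$. One witness of $g_i$ lies in the piece, and the other lies in the piece or equals $r(f)$. Therefore $\alpha(g_i)$ is either below $\mu(g_i)$ or equal to $\alpha^*$.

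Let $E_i$ be the number of ancestors $x$ of $\mu(g_i)$ with $\tau(\alpha^*)\le\tau(x)<t(f)$. This number is nondecreasing in $i$. Let $i^*$ be the least index of a non-exceptional vertex with $E_i\ge B$, or $h+1$ if there is none. Define
\[
\beta_i=\begin{cases}\min\{\tau(\alpha^*),t(f)\}&\text{if }i<i^*,\\ t(f)&\text{if }i\ge i^*,\end{cases}
\qquad\qquad
\theta_i=\min\{\tau(\mu(g_i)),\ \beta_i-\epsilon/i\},
\]
where $\epsilon>0$ is so small that no interval $[\beta_i-\epsilon,\beta_i)$ contains a value of $\tau$. Replace $t(g_i)$ by $\max\{t(g_i),\theta_i\}$. The $\theta_i$ are strictly increasing and smaller than $t(f)$. By (i), the side child of $g_i$ is later than $\tau(\mu(g_i))\ge\theta_i$. So $t$ is again a timing.

After this change, every ancestor $x$ of $\mu(g_i)$ with $\tau(x)>t(g_i)$ has $\tau(x)\ge\beta_i$. Thus no $x$ is counted in (ii) when $i\ge i^*$. When $i<i^*$ and $g_i$ is not exceptional, at most $E_i<B$ are counted. This gives (ii).

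It remains to compare costs. If $g_i$ turns into a transfer, then its old time is at most $\tau(\alpha(g_i))$, and $\tau(\alpha(g_i))<\theta_i\le\tau(\mu(g_i))$. Hence $\alpha(g_i)=\alpha^*$, and then $i\ge i^*$ by the definition of $\beta_i$.

On the other hand, let $g_i$ be any non-exceptional vertex with $i\ge i^*$ and old time at most $\tau(\alpha^*)$. It starts an ordinary lineage, whose leaf $a$ has $\sigma(a)$ below $\mu(g_i)$. So $\nu(a)$ drops by at least $E_i-1\ge B-1$, which saves at least $2(c_T+c_L)$. Every non-exceptional vertex that turns into a transfer thus pays for itself. If the exceptional vertex turns into a transfer, then it lies strictly below $g_{i^*}$. The old time of $g_{i^*}$ is then smaller than $\tau(\alpha^*)$, and its saving pays for both vertices. The cost has not increased.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undated}]
Let $\Gamma$ be the disjoint union of $G$ and $S$ with an arc from $u$ to $\mu(u)$ for every $u\notin Z$. These arcs include the leaf map. We label the three kinds of arcs, each piece, each vertex of $Z$ and each child of such a vertex.

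We first bound the treewidth. Every edge $(u,v)$ of a piece has as its \emph{image} the path in $S$ from $\mu(u)$ to $\mu(v)$. By the definition of $K$, these images form a subdivision of the piece inside $S$. Give each $x\in V(S)$ a bag containing $Z$, $x$, $p(x)$, all $u\notin Z$ with $\mu(u)=x$, and both ends of every edge of a piece whose image contains $x$. This is a tree decomposition of $\Gamma$ with underlying tree $S$. Each piece contributes at most four vertices to a bag, so the width is $O(|Z|)$.

A \emph{certificate} consists of a guide and a type for every vertex of $I$. If $c_L>0$, it also contains
\begin{itemize}
\item a set $X_e\subseteq V(S)$ for every edge $e$ of $G$ with tail in $Z$;
\item a set $R\subseteq V(G)$;
\item a set $L_P\subseteq V(S)$ for every piece $P$ with a spine;
\item a number $j(g)\in\{0,\ldots,B-1\}$ for every spine vertex $g$.
\end{itemize}
A pair $(a,x)$, where $a$ is a leaf of $G$ and $x$ is a proper ancestor of $\sigma(a)$, is \emph{paid} in each of three cases:
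\begin{enumerate}
\item[(a)] the lineage of $a$ contains an edge $e$ with tail in $Z$, and $x\in X_e$;
\item[(b)] the lineage is ordinary, and $x=\mu(u)$ for some $u\in R$ interior to it;
\item[(c)] the lineage is ordinary and starts at a spine vertex $g$ of $P$, the vertex $x$ is an ancestor of $\mu(g)$, and either $x\in L_P$ or $x$ is among the $j(g)$ lowest ancestors of $\mu(g)$ outside $L_P$.
\end{enumerate}
The certificate is \emph{valid} if some timings realize its types and, when $c_L>0$, satisfy $\tau(x)\le t(s(a))$ for all unpaid pairs. Let $w_P(x)$ be the number of non-exceptional spine vertices $g$ of $P$ with $\mu(g)$ below $x$. The \emph{value} of the certificate is
\begin{equation}\label{eq:value}
\sum_{u\in I}\kappa(u)+c_L\Bigl(\sum_e|X_e|+|R|+\sum_gj(g)+\sum_P\sum_{x\in L_P}w_P(x)\Bigr).
\end{equation}

\noindent{\bf Claim.} The least value of a valid certificate equals the optimal cost, and any timings that show such a certificate to be valid give an optimal schedule.

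For $c_L=0$ this is immediate, so let $c_L>0$. The expression in brackets is an upper bound on the number of paid pairs. In a schedule that satisfies the inequalities, every pair counted by $\sum_a\nu(a)$ is paid. The cost of that schedule is therefore at most the value.

Conversely, take the schedule of Lemma~\ref{lem:late}. For each non-ordinary lineage, ending in $a$, choose one of its edges $e$ with tail in $Z$ and let $X_e$ be the set counted by $\nu(a)$. Leave the other sets $X_e$ empty. Let $R$ consist of the vertices $u$ that are interior to an ordinary lineage, of $a$ say, and have $\tau(\mu(u))>t(s(a))$. Let $L_P$ consist of the vertices $x$ with $\tau(x)\ge t(f)$, where $f$ is the foot of $P$. Let $j(g)$ be the number in Lemma~\ref{lem:late}(ii), or $0$ if $g$ is exceptional.

Because $c_L>0$, edges of a piece are mapped to edges of $S$. For an ordinary lineage, each proper ancestor of $\sigma(a)$ is thus either the image of an interior vertex or an ancestor of $\mu(s(a))$. Those of the first kind that are counted by $\nu(a)$ are exactly the ones paid by (b). Those of the second kind that are counted by $\nu(a)$ are exactly the ones paid by (c); by Lemma~\ref{lem:late}(i) there are none unless $s(a)$ is on a spine. The certificate is valid and the bracket equals $\sum_a\nu(a)$. This proves the claim.

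Finally, a certificate is described by $O(|Z|+B)$ vertex sets, the guide being the set of preferred children. Reachability along any MSO-definable relation is MSO-definable. Hence so are ancestry, spines, $r$, $s$, $\alpha$, the exceptional vertices and the paid pairs; in (c) we only count up to the constant $B$. Validity says that a definable digraph has no cycle through a strict arc, and that $u$ is a duplication whenever $\alpha(u)$ is a leaf. It is therefore expressed by a formula whose length depends only on $|Z|$ and $B$.

The weight $w_P(x)$ depends on the guide only through the exceptional vertex. We replace it by the fixed weight that counts all spine vertices $g$ of $P$ with $\mu(g)$ below $x$. To compensate, we subtract the size of one further set variable, which the formula forces to consist of the members of $L_P$ that are ancestors of the image of the exceptional vertex. This set is empty if there is no exceptional vertex. Now \eqref{eq:value} is a sum of fixed vertex weights, and \cite{ALS} yields an optimal certificate. Solving its inequalities and applying Lemma~\ref{lem:schedule} gives an optimal history.
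\end{proof}

\section{Reductions between \MR\ and directed feedback sets}\label{sec:fas}

In the rest of the article $c_D=c_T=1$. A \emph{feedback arc set} of a digraph is a set of arcs that meets every directed cycle, and a \emph{feedback vertex set} is defined likewise. Feedback arc sets were used for hardness proofs about transfers in \cite{THL,JLS}. We combine them with the long chains of \cite{CK} to control the cost exactly.

\begin{theorem}\label{thm:fas}
Let $(V,A)$ be a loopless digraph with $q\ge1$ arcs whose smallest feedback arc set has size $\phi$, and let $\ell\ge1$. In time polynomial in $|V|$, $q$ and $\ell$ we can construct an instance with $z\le2q$ and optimal cost $2q+\ell\phi$, whatever the value of $c_L$. Every history of cost $C$ yields a feedback arc set of size at most $(C-2q)/\ell$.
\end{theorem}

A \emph{branch} $x$ of length $\ell$ consists of a path $x_1,\ldots,x_\ell$, a leaf $x_i'$ attached to each $x_i$, and a further leaf $x^*$ attached to $x_\ell$. A branch of length $0$ is a single leaf. A \emph{comb} is a species tree consisting of a path, its \emph{backbone}, with one branch attached to each backbone vertex and one more branch $o$ attached to the last. Thus every vertex of $o$ is later than the whole backbone. A \emph{copy} of a branch is a gene subtree of the same shape, with its leaves mapped to their originals.

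\begin{proof}[Proof of Theorem~\ref{thm:fas}]
Let $S$ be a comb with a branch of length $\ell$ for each $x\in V$, in which $o$ has length $L=|V|+q(2\ell+2)$. The \emph{gadget} of an arc $(x,y)$ is a copy of $x$ in which the leaf $x^*$ is replaced by a \emph{connector}. The children of the connector are a leaf mapped to $x^*$ and the root of a copy of $y$.

The tree $G$ starts with a copy of $o$, whose internal vertices form the \emph{stem}. Its leaf $o^*$ is replaced by a path of $q$ \emph{hubs}. Each hub has one gadget as a child, and the last hub also has a leaf mapped to $o^*$. There are $q(2\ell+2)$ internal vertices below the stem. Map all copies onto their originals, each connector to its leaf $x^*$ and each hub to $o^*$. This gives a scenario with $|Z|=2q$.

Order $V$ so that only $\phi$ arcs point backwards. Place in time first the backbone, then $o$, then the hubs, and then the other branches, one after another in this order. Give every internal vertex of a copy the time of its original, and put the connector of $(x,y)$ just after $x_\ell$. There is one exception: for a backward arc $(x,y)$, put the internal vertices of the copy of $y$ after all internal vertices of $S$.

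Let the hubs prefer the way to $o^*$. Let every other vertex prefer a leaf child, taking $y_\ell'$ rather than $y^*$ where there is a choice. Then $\alpha(u)$ is the original of $u$ in a copy, and it is a backbone vertex for a hub or a connector. So the $q$ hubs, the $q$ connectors and the $\ell\phi$ postponed vertices are transfers, and all other vertices are speciations. Each lineage has either $\nu(a)=0$, or $\nu(a)=1$ and one interior speciation. There are no losses, and the cost is $2q+\ell\phi$.

Conversely, take any history, with a guide as in Lemma~\ref{lem:schedule}. For $1\le i\le\ell$, the arcs $(x,y)$ with $\tau(x_i)\ge\tau(y_i)$ form a feedback arc set. Let $\phi_i$ be its size. We claim that the number of speciations is at most
\begin{equation}\label{eq:spec}
L+2q\ell-\sum_i\phi_i .
\end{equation}
Since $|I|=L+q(2\ell+2)$, this implies that the cost is at least $2q+\sum_i\phi_i$, and the theorem follows.

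A stem vertex has a witness mapped to some $o_i'$, so it can be a speciation only on $o$ or on the backbone. Vertices on one path of $G$ have distinct times. If no stem vertex is a speciation on $o$, there are therefore at most $|V|+q(2\ell+2)=L$ speciations in total, and the claim holds.

Otherwise every vertex below the stem is later than the backbone. A speciation among these vertices takes place at some branch vertex $x_i$, so it has a witness mapped to $x_i'$. Assign it to that witness, which is one of $2q\ell$ leaves in the gadgets. A leaf receives at most one speciation, since its ancestors have distinct times.

Suppose that in the gadget of $(x,y)$ the leaves $a$ and $b$ mapped to $x_i'$ and $y_i'$ receive speciations $u_a$ and $u_b$. These are distinct ancestors of $b$. If $u_a$ were below $u_b$, it would be interior to the lineage of $b$, and $b$ would be one of its witnesses. That is impossible, because $\alpha(u_a)=x_i$ is not an ancestor of $y_i'$. So $u_a$ is above $u_b$, and $\tau(x_i)<\tau(y_i)$. For each $i$, at least $\phi_i$ leaves therefore receive nothing. The stem contributes at most $L$ speciations, which proves \eqref{eq:spec}.
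\end{proof}

\begin{corollary}\label{cor:eth}
Under ETH, \MR\ has no algorithm with running time $2^{o(k)}N^{O(1)}$.
\end{corollary}
\begin{proof}
Under ETH, Vertex Cover cannot be solved in time subexponential in the number of vertices plus edges \cite{IPZ}. Karp's reduction \cite{Karp} has linear size, so the same holds for Feedback Arc Set. Apply Theorem~\ref{thm:fas} with $\ell=1$, for which $k\le3q$.
\end{proof}

When losses are free, Lemma~\ref{lem:stable} also gives a reduction in the opposite direction.

\begin{theorem}\label{thm:dfvs}
Let $c_L=0$. A polynomial-time $c$-approximation for DFVS gives a polynomial-time $(c+1)$-approximation for \MR. Conversely, a polynomial-time $c$-approximation for \MR\ gives a polynomial-time $(1+\epsilon)c$-approximation for DFVS, for every fixed $\epsilon>0$.
\end{theorem}
\begin{proof}
Take a scenario with $|Z|=z$. Let $D$ have two vertices $u^-,u^+$ for each $u\in K$. Add an arc $(u^-,v^+)$ whenever $u$ is a proper ancestor of $v$ in $G$, and an arc $(v^+,u^-)$ whenever $\mu(u)$ is below $\mu(v)$.

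Given an optimal history, of cost $k$, delete $u^-$ if $t(u)<\tau(\mu(u))$ and delete $u^+$ if $t(u)>\tau(\mu(u))$. By Lemma~\ref{lem:stable} at most $k$ vertices are deleted. A surviving arc $(u^-,v^+)$ has $\tau(\mu(u))\le t(u)<t(v)\le\tau(\mu(v))$, and an arc $(v^+,u^-)$ has $\tau(\mu(v))\le\tau(\mu(u))$. So no cycle survives.

Now let $Y$ be any feedback vertex set of $D$. Let $K'$ consist of those $u\in K$ with $u^-,u^+\notin Y$, and require $t(u)=\tau(\mu(u))$ for all $u\in K'$. Suppose that this system has a cycle through a strict arc. The cycle must alternate between paths in $G$, each from a vertex of $K'$ to a proper descendant in $K'$, and possibly trivial paths in $S$. It therefore gives a closed walk in $D-Y$, which is impossible. So the system has a solution.

Take a guide that prefers at each $u$ a child that $\mu$ maps below $\mu(u)$. Then $\alpha=\mu$ on $K$, so all vertices of $K'$ are speciations. The cost is at most $z+|Y|$, which is at most $(c+1)k$ when $Y$ is a $c$-approximation.

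For the converse, DFVS is equivalent to Feedback Arc Set under reductions that preserve approximation ratios \cite{ENSS}. Acyclic inputs are trivial, so assume $\phi\ge1$. Apply Theorem~\ref{thm:fas} with $\ell=\lceil2q/\epsilon\rceil$. A $c$-approximate history yields a feedback arc set of size at most $c(2q+\ell\phi)/\ell\le(1+\epsilon)c\phi$.
\end{proof}

\begin{corollary}
For $c_L=0$, \MR\ has a polynomial-time $O(\log k\log\log k)$-approximation, and it has no polynomial-time constant factor approximation unless $\mathrm{P}=\mathrm{NP}$.
\end{corollary}
\begin{proof}
If a digraph has a feedback vertex set of size at most $k$, then the algorithm of \cite{ENSS}, which builds on \cite{Sey}, finds one of size $O(k\log k\log\log k)$. Apply it to $D$. The second statement follows from Theorem~\ref{thm:dfvs} and the recent preprint \cite{OAI}, which proves that approximating DFVS within any constant is NP-hard.
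\end{proof}

\section{A parameterized reduction from \textsc{Multicoloured Clique}}\label{sec:w1}

Only transfers can make a reconciliation inconsistent, so one might hope to restrict the exponential part of the running time to their number. The last theorem shows that this is unlikely to be possible.

\begin{theorem}\label{thm:w1}
Let $c_L=0$. Deciding whether there is a history of cost at most $k$ with at most $d$ transfers is W[1]-hard when parameterized by $d$.
\end{theorem}
\begin{proof}
In \textsc{Multicoloured Clique} we are given a graph with $h\ge2$ independent colour classes, each numbered $1,\ldots,n$, and we ask for a clique on $h$ vertices. This problem is W[1]-hard in $h$ \cite{FHRV}. Put $\eta=\binom h2$, and assume that the number $m$ of edges is at least $\eta$.

Let $S$ be a comb whose first branch is a single leaf $\omega$. For each colour $c$ it has branches $P^c$ and $Q^c$ of lengths $n+1$ and $n$, and $o$ has length $L=m(2h+15)+1$. The backbone has $2h+1$ vertices. The \emph{targets} of vertex $i$ of colour $c$ are $P^c_i$, $Q^c_{n+1-i}$ and $P^c_{i+1}$, in this order. For a target $x$, let $x'$ be its side leaf and $x^*$ the bottom leaf of its branch.

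Given an edge of the graph, let $x_1,\ldots,x_6$ be the targets of its two ends, with the smaller colour first. The \emph{row} of the edge is a caterpillar whose leaves, from top to bottom, are mapped to
\[o_1',\ldots,o_L',\ o^*,\ x_1^*,x_1',\ \ldots,\ x_6^*,x_6',\ \omega .\]
Its first $L$ internal vertices are called \emph{upper}. The other thirteen are \emph{lower}, and we name them $f_0,g_1,f_1,\ldots,g_6,f_6$. Thus $g_j$ is the parent of $x_j^*$ and $f_j$ is the parent of $x_j'$. The tree $G$ consists of a path of $m$ hubs, each with one row as a child. The last hub has one more child $u_0$, whose two leaves are mapped to $\omega$ and $o^*$. Set
\[d=7\eta,\qquad s=\eta(L+6)+(m-\eta)+1,\qquad k=|I|-s.\]
A history has cost at most $k$ precisely when it has at least $s$ speciations.

Suppose that there is a clique. Place in time first the backbone, then $o$, and then the colours in increasing order. If the clique uses vertex $i$ of colour $c$, put all of $Q^c$ between $P^c_i$ and $P^c_{i+1}$. In the rows of the $\eta$ clique edges, give the upper vertices the times of $o_1,\ldots,o_L$ and give $g_j$ the time of $x_j$. Put each $f_j$ just after its parent. Let each vertex of a row prefer its leaf child, taking $x_6'$ at $f_6$. Each of these rows then has $L+6$ speciations and seven transfers. Give $u_0$, and the vertex $f_6$ of every other row, the time of the root of $S$, and put all remaining vertices earlier. The former are speciations and the latter are duplications. We obtain $s$ speciations and $d$ transfers.

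Conversely, take a history with at least $s$ speciations and at most $d$ transfers, and a guide as in Lemma~\ref{lem:schedule}. Call a row \emph{active} if one of its upper vertices is a speciation on $o$. The upper speciations of any other row take place at distinct backbone vertices, so such a row has at most $2h+14$ speciations. With fewer than $\eta$ active rows there would be at most
\[(\eta-1)L+m(2h+14)+m+1=\eta L<s\]
speciations. So at least $\eta$ rows are active.

The lower vertices of an active row are later than the backbone, so they are mapped into branches. Each of the seven sets $\{f_0,g_1\},\ldots,\{f_5,g_6\},\{f_6\}$ has two leaf children that are mapped into different branches. Each set must therefore contain a transfer. It follows that exactly $\eta$ rows are active, and that there are no transfers outside them.

Consequently $u_0$, and the vertex $f_6$ of each inactive row, are mapped to the root of $S$. Their proper ancestors are earlier than that root and so are not speciations. Hence the active rows have at least $\eta(L+6)$ speciations in total.

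A lower speciation of an active row has both witnesses in one branch, so it takes place at one of the six targets of the row. Each target is used at most once. Every active row must therefore use all six.

Consider the first three targets $P_i,Q_{n+1-i},P_{i+1}$ of an active row, where we omit the colour. The witnesses of the speciation at $Q_{n+1-i}$ are the only two leaves of the row in $Q$, so this speciation is $g_2$. The speciation at $P_i$ has the leaf $P_i'$ as a witness, and its own leaf child is in $P$, so it is $g_1$ or $f_1$. The speciation at $P_{i+1}$ has its leaf child below $P_{i+1}$, so it is $g_1$, $g_3$ or $f_3$. It is later than the speciation at $P_i$, which excludes $g_1$. Therefore
\[\tau(P_i)<\tau(Q_{n+1-i})<\tau(P_{i+1}).\]
The same argument applies to the last three targets. If active rows used two vertices $i<i'$ of one colour, we would have
\[\tau(Q_{n+1-i})<\tau(P_{i+1})\le\tau(P_{i'})<\tau(Q_{n+1-i'})<\tau(Q_{n+1-i}),\]
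which is absurd. The $\eta$ edges of the active rows thus span at most $h$ vertices, and they form a clique.
\end{proof}

\end{document}
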